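\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Namp}{N_{\mathrm{amp}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title[Rationally connected fibrations and polarizations]{Maximal rationally connected fibrations and polarizations on blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

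\begin{document}

\begin{abstract}
Sol\'a Conde and Toma found, on any uniruled projective manifold $X$, a movable class for which the maximal rationally connected fibration is a term of the Harder--Narasimhan filtration of $T_X$. We show that, after blowing up, the class can be replaced by an ample polarization, and the fibration made to account for the whole filtration, with stable graded pieces. The push-forward of the polarization can be any rational interior movable class for which the foliation has positive minimal slope. More generally, on any projective manifold, every subfiltration of the Harder--Narasimhan filtration of $T_X$ for a rational interior movable class comes from a polarization on a blow-up.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\geq2$. By work of Miyaoka \cite{Mi} and Bogomolov--McQuillan (see \cite{KST}), the positive part of the Harder--Narasimhan filtration of $T_X$ with respect to a polarization is a foliation with rationally connected leaves. Kebekus, Sol\'a Conde and Toma asked in \cite{KST} whether, for $X$ uniruled, some polarization produces in this way the foliation $G\subset T_X$ of the maximal rationally connected fibration (MRCF).

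This is so for surfaces \cite{SCT,Ne}. In higher dimension, Sha and Wang \cite{SW} have recently constructed uniruled manifolds on which $K_X$ has positive degree for every polarization, and their threefold gives a negative answer (see \S\ref{ssec:comments}). The general positive result is the theorem of Sol\'a Conde and Toma \cite[Thm.~1.1]{SCT}, which uses movable classes in place of polarizations. It provides one class $\alpha$ in the interior $\Namp$ of the movable cone, represented by a movable curve on which $G$ is ample, such that $G$ is some term of the Harder--Narasimhan filtration for $\alpha$.

We determine all the rays on which this happens, and show that over each of them the original question has a positive answer on a blow-up, in a strong form. For a birational morphism $Y\to X$ and a saturated subsheaf $F\subset T_X$, write $F_Y$ for the saturated subsheaf of $T_Y$ which agrees generically with $F$.

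\begin{Th}\label{th:main}
Let $X$ be uniruled. For a rational class $\alpha\in\Namp$ the following conditions are equivalent, and they are satisfied by the rational points of a non-empty open convex cone:
\begin{enumerate}
\item[(a)] $\mu^{\min}_\alpha(G)>0$;
\item[(b)] $G$ is the positive part of the Harder--Narasimhan filtration of $T_X$ for $\alpha$;
\item[(c)] a multiple of $\alpha$ is represented by a movable curve $C$ with $G|_C$ ample.
\end{enumerate}
For every such $\alpha$ there are a projective manifold $Y$, a birational morphism $\pi:Y\to X$ and an ample $\Q$-divisor $H$ on $Y$ with $\pi_*H^{n-1}=\alpha$, such that the Harder--Narasimhan filtration of $T_Y$ for $H$ is
$$0\subsetneq G_Y\subseteq T_Y,$$
its graded pieces are stable, and $G_Y$ has positive slope. In particular $G_Y$ is stable and ample on a general complete intersection curve of high degree.
\end{Th}

Thus \emph{a projective manifold is rationally connected if and only if it has a smooth polarized blow-up whose tangent bundle is stable of positive degree}. The method is not limited to uniruled manifolds.

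\begin{Th}\label{th:all}
Let $X$ be any projective manifold of dimension $n\geq 2$ and $\alpha\in\Namp$ a rational class. Choose any set of terms, including $0$ and $T_X$, of the Harder--Narasimhan filtration of $T_X$ for $\alpha$. Then there are $\pi:Y\to X$ and $H$ as above, with $\pi_*H^{n-1}=\alpha$, such that the Harder--Narasimhan filtration of $T_Y$ for $H$ consists exactly of the transforms of the chosen terms and has stable graded pieces. If all terms are chosen, the slopes can be made arbitrarily close to the original ones.
\end{Th}

The equivalence of (a) and (b) is a known consequence of the theorem of Campana and P\u{a}un \cite{CP}. Our starting point is the description of $\Namp$ by Lehmann and Xiao \cite{LX}, which shows that $\alpha$ is a \emph{limit} of classes $\pi_*H^{n-1}$; see \cite{Wu} for approximation by smooth curves with ample normal bundle. We have to reach $\alpha$ exactly, to control all subsheaves of $T_Y$ at once, and to make $K_{Y/X}\cdot H^{n-1}$ small. Fujita approximations with this last property were conjectured by C.~Li \cite{Li}, and to our knowledge a proof has been announced by Trusiani \cite{Tr}. We claim no novelty for their existence, but prove the version we need by differentiating sections, a technique used in \cite{ELN}. Stability is obtained by blowing up general complete intersections, in the spirit of the classical use of general elementary transformations.

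\section{Preliminaries}

Throughout, $X$ is a complex projective manifold of dimension $n\geq2$. We fix a norm on $N^1(X)$ and a very ample divisor $B$ such that $T_X(B)$ is globally generated and $H^1(X,\cO_X(B))=0$.

\begin{Def}
A \emph{model} of $X$ is a birational morphism $\pi:Y\to X$ from a projective manifold. Divisor classes are identified with their pull-backs to higher models, and $D\leq D'$ means that $D'-D$ is pseudoeffective. A \emph{movable curve} is a general member $C$ of a covering family of integral curves. If $\cE$ is a torsion free sheaf, $\cE|_C$ is \emph{ample} if its pull-back to the normalization, modulo torsion, is ample.
\end{Def}

By \cite{BDPP}, the closed cone of \emph{movable classes}, generated by the movable curves, is dual to the pseudoeffective cone. Hence the pull-back of a movable class to a model, defined by $\pi^*\alpha\cdot D=\alpha\cdot\pi_*D$, is movable. Moreover, for $\alpha\in\Namp$ there is a constant $c$ such that
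\begin{equation}\label{eq:norm}
\|D\|\leq c\,\alpha\cdot D\qquad\text{for all }D\geq0\text{ in }N^1(X).
\end{equation}

\begin{Rem}\label{rem:vol}
We use the following results on volumes.
\begin{enumerate}
\item The volume is continuous and increasing for $\leq$, and $\vol(D)\leq\vol(\pi_*D)$ for $D$ on a model. For nef $A$ and $D$ one has $\vol(A)=A^n$ and $\vol(A-D)\geq A^n-nA^{n-1}\cdot D$ \cite[\S2.2]{La}. Intersection numbers of nef classes are increasing for $\leq$ in each factor.
\item Let $L\in N^1(X)$ be big and $D_1,\dots,D_{n-p}\in N^1(X)$ nef. The positive product $\langle L^p\rangle\cdot D_1\cdots D_{n-p}$ is the supremum of $A^p\cdot D_1\cdots D_{n-p}$ over nef classes $A\leq L$ on models. It is multilinear in the $D_i$ and continuous in $L$. Finitely many of these suprema can be approached simultaneously by one ample $\Q$-divisor $A$. One has $\langle L^n\rangle=\vol(L)$, and $\vol$ is $C^1$ on the big cone, with differential $n\langle L^{n-1}\rangle$ \cite[\S\S2--3, Thm.~A]{BFJ}.
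\item There is a continuous map $\alpha\mapsto L_\alpha$ from $\Namp$ to the big cone with $\langle L_\alpha^{n-1}\rangle=\alpha$ \cite[Thm.~1.8]{LX}.
\end{enumerate}
\end{Rem}

\begin{Not}\label{not}
Slopes $\mu_\alpha(\cE)=c_1(\cE)\cdot\alpha/\rk\cE$ and stability for a movable class $\alpha$ are as in \cite{GKP}. We write $\mu^{\min}_\alpha(\cE)$ for the least slope of a non-zero torsion free quotient. It is a concave homogeneous function of $\alpha$. The Harder--Narasimhan filtration of $T_X$ is denoted by
$$0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_l=T_X,$$
with $\mu_i=\mu_\alpha(F_i/F_{i-1})$. Its \emph{positive part} is $F_s$, where $s$ is the number of positive $\mu_i$.
\end{Not}

For a polarization, the Mehta--Ramanathan theorems \cite[\S7.2]{HL} say that stability and semistability are preserved by restriction to a general complete intersection curve of suitable high degree. A vector bundle on a smooth curve is ample if and only if its minimal slope is positive \cite[Thm.~6.4.15]{La}.

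\begin{Lem}\label{lem:mrc}
For any movable class $\alpha$ one has $F_s\subset G$. If $X$ is uniruled, then {\rm(c)}$\Rightarrow${\rm(a)}$\Leftrightarrow${\rm(b)} in Theorem~\ref{th:main}, and {\rm(a)} defines a non-empty open convex subcone of $\Namp$.
\end{Lem}

\begin{proof}
Since tensor products preserve semistability \cite{GKP}, every map $\bigwedge^2F_s\to T_X/F_s$ vanishes, so $F_s$ is a foliation. By \cite[Thm.~1.1]{CP}, a foliation with positive minimal slope for a movable class has algebraic, rationally connected leaves. Thus $F_s\subset G$. If (a) holds, then $G\to T_X/F_s$ vanishes, which gives (b). The converse is clear.

Assume (c), and let $Q\neq0$ be a torsion free quotient of $G$. If $\nu$ is the normalization of a general $C$, then $\nu^*Q/\text{torsion}$ has positive degree and its determinant injects into $\nu^*\det Q$. Hence $c_1(Q)\cdot\alpha>0$.

Finally let $R$ be a very free rational curve in a general fibre of the MRCF. It is free in $X$. A general deformation is again very free in a fibre, and avoids any given subset of codimension two \cite[II.3.7]{Ko}. Thus $\mu^{\min}_{[R]}(G)>0$. By concavity, (a) holds for $[R]+tB^{n-1}\in\Namp$ with $t>0$ small, and it is an open convex condition on $\Namp$.
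\end{proof}

To compare tangent bundles of different models we record the degrees of all their subsheaves.

\begin{Def}
Let $\cS$ be the set of saturated subsheaves of $T_X$. The \emph{degree function} of a class $\beta\in N_1(Y)$ on a model is
$$d_\beta:\cS\to\mathbb R,\qquad d_\beta(F)=c_1(F_Y)\cdot\beta .$$
It does not change when $\beta$ is pulled back to a higher model. Given $\alpha\in\Namp$, put
$$w(F)=1+|d_\alpha(F)|,\qquad \|d\|_\alpha=\sup_{F\in\cS}|d(F)|/w(F).$$
\end{Def}

For $F\in\cS$ set $D_F=c_1(T_X/F)+nB$. On a model $Y$, let $\widetilde F$ be the saturation of the image of $\pi^*F$ in $\pi^*T_X$, and let $K_F$ be the divisor defined by the torsion sheaf $\widetilde F/F_Y$.

\begin{Lem}\label{lem:dec}
One has
$$c_1(F_Y)=c_1(F)+R_F-K_F,$$
where $R_F$, $K_F$ and $K_{Y/X}-K_F$ are effective exceptional divisors and $D_F-R_F$ is the push-forward of a nef class from a model of $Y$. For $\alpha\in\Namp$ there is a constant $c$ such that $\|D_F\|+\|c_1(F)\|\leq c\,w(F)$ for all $F$, and $\|d_\beta\|_\alpha<\infty$ for all $\beta\in N_1(Y)$.
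\end{Lem}

\begin{proof}
Let $R_F$ be the divisorial part of the zero scheme of $\pi^*\det F\to\bigwedge^{\rk F}\pi^*T_X$. It is exceptional, and $c_1(\widetilde F)=c_1(F)+R_F$. As $F_Y=\widetilde F\cap T_Y$, the sheaf $\widetilde F/F_Y$ embeds in $\pi^*T_X/T_Y$, whose divisor is $K_{Y/X}$. On some model of $Y$ the pull-back of $T_X/F$ modulo torsion is a vector bundle $Q$. Then $Q(B)$ is globally generated, so $c_1(Q)+nB$ is nef, and this class pushes forward to $D_F-R_F$.

In particular $D_F\geq0$, and the norm estimate follows from \eqref{eq:norm}. For movable $\beta$ we have $0\leq R_F\cdot\beta\leq D_F\cdot\pi_*\beta$ and $0\leq K_F\cdot\beta\leq K_{Y/X}\cdot\beta$. This gives the last assertion, because movable classes span $N_1(Y)$.
\end{proof}

\section{Polarizations and rationally connected foliations}

In this section $\alpha\in\Namp$ is a fixed rational class. A \emph{polarized lift} of $\alpha$ is a model $\pi:Y\to X$ with an ample $\Q$-divisor $H$ such that $\pi_*H^{n-1}=\alpha$. We first construct lifts which change degrees very little, then show how to lower degrees in a prescribed way, and finally prove the two theorems.

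\subsection{Lifting a movable class}

\begin{Prop}\label{prop:lift}
For every $\eps>0$ there is a polarized lift $(Y,H)$ of $\alpha$ such that
\begin{enumerate}
\item $K_{Y/X}\cdot H^{n-1}\leq\eps$;
\item $|H^{n-1}\cdot D-\alpha\cdot\overline D|\leq\eps\|\overline D\|$ for every nef class $D$ on a model of $Y$, where $\overline D$ is the push-forward of $D$ to $X$.
\end{enumerate}
\end{Prop}

The proof rests on two lemmas. The first says that (2) holds for any good Fujita approximation.

\begin{Lem}\label{lem:unif}
Let $L_i\to L_\alpha$ in $N^1(X)$, and let $A_i\leq L_i$ be nef classes on models with $A_i^n\to\vol(L_\alpha)$. Given $\eps>0$, inequality {\rm(2)} holds with $H=A_i$ for all large $i$.
\end{Lem}

\begin{proof}
Let $D$ be nef with $\|\overline D\|\leq1$. For $t>0$ and either sign, Remark~\ref{rem:vol} gives
$$A_i^n\pm nt\,A_i^{n-1}\cdot D\leq\vol(A_i\pm tD)\leq\vol(L_i\pm t\overline D).$$
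By differentiability we can fix $t$, independently of $D$, such that
$$\vol(L_\alpha\pm t\overline D)\leq\vol(L_\alpha)\pm nt\,\alpha\cdot\overline D+nt\eps/2.$$
The volume is uniformly continuous on bounded sets. So for $i$ large, again independently of $D$, we get $\pm(A_i^{n-1}\cdot D-\alpha\cdot\overline D)\leq\eps$. The claim follows by homogeneity.
\end{proof}

\begin{Lem}\label{lem:special}
Let $L\in N^1(X)$ be big. There are numbers $\theta_i\to0$ and ample $\Q$-divisors $A_i\leq L+\theta_iB$ on models $\pi_i:Y_i\to X$ such that $A_i^n\to\vol(L)$,
$$\pi_{i*}(A_i^p\cdot B^{n-1-p})\to\langle L^p\rangle\cdot B^{n-1-p}\qquad(0\leq p<n),$$
and
$$K_{Y_i/X}\cdot A_i^{n-1}\to0,\qquad K_{Y_i/X}\cdot(A_i+B)^{n-1}\leq c(L).$$
The constant $c(L)$ is bounded on compact subsets of the big cone.
\end{Lem}

\begin{proof}
Fix a small rational $\theta>0$. Choose an ample $\Q$-divisor $P_0\leq L$ on a model $Y_0$ with
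$$P_0^p\cdot B^{n-p}\geq\langle L^p\rangle\cdot B^{n-p}-\theta^2\qquad(0\leq p\leq n).$$
Take $k$ such that $kP_0$ is very ample and $J=\theta k$ is an integer. Let $M$ be the push-forward of $kP_0$ to $X$, and put $V_0=H^0(Y_0,kP_0)\subset H^0(X,M)$.

Define $V_{j+1}\subset H^0(X,M+(j+1)B)$ as the span of the images of $V_j$ under all global differential operators $\cO(M+jB)\to\cO(M+(j+1)B)$ of order at most one. The sheaf of such operators is an extension of $T_X(B)$ by $\cO(B)$, so it is globally generated by the choice of $B$. Hence the base ideal $\fb_{j+1}$ of $V_{j+1}$ contains $\fb_j$ and the first derivatives of all its local sections.

On a model $\pi:Y\to X$ which dominates $Y_0$ and makes $\fb_0,\dots,\fb_J$ invertible, let $kP_j$ be the moving part of $V_j$. The classes $P_j$ are nef, and
$$P_0\leq P_j\leq L+\theta B,\qquad P_{j+1}=P_j+\tfrac1k(B+N_j),$$
where $N_j$ is the effective divisor with $\ord_EN_j=\ord_E\fb_j-\ord_E\fb_{j+1}$.

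We claim that for $j<J$
\begin{equation}\label{eq:KN}
K_{Y/X}\cdot(P_j+tB)^{n-1}\leq n\,N_j\cdot(P_j+tB)^{n-1}\qquad(t=0,1).
\end{equation}
It suffices to compare coefficients along an exceptional prime divisor $E$ with $E\cdot(kP_j+B)^{n-1}>0$. The morphism defined by $V_j\cdot H^0(B)$ is generically finite on $E$. Trivialize the line bundles near the generic point of $\pi(E)$. We then find $f_0,\dots,f_{n-1}\in\fb_j$, all of order $m=\ord_E\fb_j$ along $E$, such that $f_1/f_0,\dots,f_{n-1}/f_0$ are algebraically independent on $E$. Here $m>0$: otherwise these functions on $E$ would come from $\pi(E)$, which has dimension at most $n-2$. Therefore
$$\bigwedge_{i=0}^{n-1}\frac{df_i}{f_i}=\det\Big(\frac{1}{f_i}\frac{\partial f_i}{\partial x_a}\Big)\,dx_1\wedge\dots\wedge dx_n,$$
written in local coordinates $x_a$ on $X$, has a simple pole along $E$, with non-zero residue $m\bigwedge_{i\geq1}d\log(f_i/f_0)$. Each entry of the matrix has order at least $-\ord_EN_j$. Thus $-1\geq\ord_EK_{Y/X}-n\ord_EN_j$, which proves \eqref{eq:KN}.

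Next, factoring the differences of $n$-th powers and using monotonicity, we obtain
\begin{align*}
k(P_{j+1}^n-P_j^n)&\geq n\,B\cdot P_0^{n-1}+N_j\cdot P_j^{n-1},\\
k\big((P_{j+1}+B)^n-(P_j+B)^n\big)&\geq N_j\cdot(P_j+B)^{n-1}.
\end{align*}
Summing the first inequality gives
$$\frac1J\sum_{j<J}N_j\cdot P_j^{n-1}\leq\frac{\vol(L+\theta B)-\vol(L)+\theta^2}{\theta}-n\big(\langle L^{n-1}\rangle\cdot B-\theta^2\big),$$
which tends to $0$ with $\theta$. For the second, choose $a>0$ with $B\leq aL$ and put $v=\sum_p\binom np\langle L^p\rangle\cdot B^{n-p}$. Since $P_J\leq(1+a\theta)L$,
$$\frac1J\sum_{j<J}N_j\cdot(P_j+B)^{n-1}\leq\frac{(1+a\theta)^nv-v+2^n\theta^2}{\theta}\leq nav+1$$
for $\theta$ small. All summands are non-negative, so for some $j$ both summands are at most three times the respective averages. By \eqref{eq:KN}, these classes $P_j$ satisfy the two conditions on $K_{Y/X}$ as $\theta\to0$, with a locally bounded constant.

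From $P_0\leq P_j\leq L+\theta B$ we get $P_j^p\cdot B^{n-p}\to\langle L^p\rangle\cdot B^{n-p}$ for all $p$. For $p<n$ the curve class
$$\langle(L+\theta B)^p\rangle\cdot B^{n-1-p}-\pi_*(P_j^p\cdot B^{n-1-p})$$
is non-negative on the nef cone and its degree on $B$ tends to $0$, so the class tends to $0$. Finally $P_j$ is nef and big, and becomes ample after subtracting an arbitrarily small multiple of a suitable effective divisor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
If $n=2$, then $\alpha$ is ample and we take $Y=X$. Let $n\geq3$. The idea is to overshoot $\alpha$ slightly and remove the excess by blowing up curves.

By the Hodge index theorem, $D\mapsto D^{n-1}$ is open on the ample cone. So there are very ample divisors $B_1,\dots,B_\rho$ such that the $B_j^{n-1}$ form a basis of $N_1(X)$. Let $\Omega\subset\Namp$ be a closed ball centred at $\alpha$. For small rational $\eta>0$ define
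$$\Phi_\eta(\alpha')=\sum_{p=0}^{n-1}\binom{n-1}p\langle L_{\alpha'}^p\rangle\cdot(\eta B)^{n-1-p}-\eta^n\sum_jB_j^{n-1}\qquad(\alpha'\in\Omega).$$
These maps are continuous and tend uniformly to the identity as $\eta\to0$. Brouwer's theorem, applied to $\alpha'\mapsto\alpha+\alpha'-\Phi_\eta(\alpha')$, yields $\alpha_\eta$ with $\Phi_\eta(\alpha_\eta)=\alpha$, and $\alpha_\eta\to\alpha$.

Apply Lemma~\ref{lem:special} to $L_{\alpha_\eta}$. A sufficiently late term of the sequence is an ample $\Q$-divisor $A\leq L_{\alpha_\eta}+\eta B$ on a model $\pi_1:Y_1\to X$ such that $A^n\geq\vol(L_{\alpha_\eta})-\eta$, $K_{Y_1/X}\cdot A^{n-1}\leq\eta$, and $P=A+\eta B$ satisfies
$$\pi_{1*}P^{n-1}=\alpha+\sum_jc_jB_j^{n-1},\qquad 0<c_j<2\eta^n.$$
Moreover
$$K_{Y_1/X}\cdot P^{n-1}\leq K_{Y_1/X}\cdot A^{n-1}+\eta\,K_{Y_1/X}\cdot(A+B)^{n-1}=O(\eta).$$
The $c_j$ are rational. By the Hilbert--Waring theorem, $c_j=\sum_as_{ja}^{n-1}$ with positive rational $s_{ja}$ and a number of summands bounded in terms of $n$. Note that $s_{ja}=o(\eta)$.

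For each $(j,a)$ let $\Gamma_{ja}$ be a general complete intersection curve of members of $|B_j|$. These curves are smooth and disjoint, and they avoid the image of the exceptional locus of $\pi_1$, so we regard them as curves in $Y_1$. Let $\sigma:Y\to Y_1$ be their blow-up, with exceptional divisors $E_{ja}$, and put
$$H=P-\sum s_{ja}E_{ja}=A+\Big(\eta B-\sum s_{ja}B_j\Big)+\sum s_{ja}(B_j-E_{ja}).$$
The middle term is nef for $\eta$ small, and the last is nef and $\sigma$-ample. Hence $H$ is ample. Since $\sigma_*H^{n-1}=P^{n-1}-\sum s_{ja}^{n-1}[\Gamma_{ja}]$, the pair $(Y,H)$ is a polarized lift of $\alpha$.

The degrees $P\cdot\Gamma_{ja}$ and $\deg N_{\Gamma_{ja}}$ stay bounded as $\eta\to0$. Therefore $E_{ja}\cdot H^{n-1}=O(s_{ja}^{n-2})$ and $H^n-P^n\to0$. It follows that
$$K_{Y/X}\cdot H^{n-1}=K_{Y_1/X}\cdot P^{n-1}+(n-2)\sum E_{ja}\cdot H^{n-1}\longrightarrow0.$$
Also $H\leq L_{\alpha_\eta}+2\eta B$ and $H^n\to\vol(L_\alpha)$, so (2) follows from Lemma~\ref{lem:unif}.
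\end{proof}

A first consequence is a restriction theorem for movable classes.

\begin{Cor}\label{cor:restr}
Let $\cE$ be a torsion free sheaf on $X$ with $\mu_\alpha^{\min}(\cE)>0$ (resp.\ which is $\alpha$-stable). Then a multiple of $\alpha$ is represented by a movable curve on whose normalization $\cE$, modulo torsion, is ample (resp.\ stable).
\end{Cor}

\begin{proof}
Take $(Y,H)$ as in Proposition~\ref{prop:lift}, and write $\pi^\flat$ for pull-back modulo torsion. The torsion free quotients of $\pi^\flat\cE$ are the sheaves $\pi^\flat Q$, with $Q$ a torsion free quotient of $\cE$. Fix $m>0$ with $\cE(mB)$ globally generated. As in Lemma~\ref{lem:dec}, $c_1(\pi^\flat Q)+m\rk(\cE)B$ is the push-forward of a nef class. Thus (2) and \eqref{eq:norm} give
$$|c_1(\pi^\flat Q)\cdot H^{n-1}-c_1(Q)\cdot\alpha|\leq c\,\eps\,(1+|c_1(Q)\cdot\alpha|),$$
with $c$ independent of $Q$ and $\eps$. The numbers $c_1(Q)\cdot\alpha$ have bounded denominators and are bounded below. So for small $\eps$ the sheaf $\pi^\flat\cE$ has positive minimal slope (resp.\ is stable) for $H$. By Mehta--Ramanathan, the image in $X$ of a general complete intersection curve of high degree has the required property.
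\end{proof}

\begin{Cor}\label{cor:approx}
Let $\beta$ be a movable class on a model $\pi:X'\to X$ with $\pi_*\beta=\alpha$. Then $d_\beta$ is a limit, for $\|\cdot\|_\alpha$, of degree functions $d_{H^{n-1}}$ of polarized lifts of $\alpha$.
\end{Cor}

\begin{proof}
Suppose first that $X'=X$, and take $(Y,H)$ as in Proposition~\ref{prop:lift}. By Lemma~\ref{lem:dec},
$$d_{H^{n-1}}(F)-d_\alpha(F)=(R_F-K_F)\cdot H^{n-1}.$$
Here $0\leq K_F\cdot H^{n-1}\leq\eps$ by (1), and by (2)
$$0\leq R_F\cdot H^{n-1}=\alpha\cdot D_F-H^{n-1}\cdot(D_F-R_F)\leq c\,\eps\,w(F).$$

In general, let $A$ be ample on $X'$. For small $t>0$ the class $tA^{n-1}+\pi^*(\alpha-t\pi_*A^{n-1})$ is an interior movable class in the rational affine space $\pi_*^{-1}(\alpha)$. Hence $\beta$ is a limit of rational interior movable classes $\beta'$ in this space. By the last assertion of Lemma~\ref{lem:dec}, $d_{\beta'}\to d_\beta$, and $1+|d_{\beta'}|$ is bounded by a multiple of $w$. Now apply the first case to $(X',\beta')$.
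\end{proof}

\subsection{Lowering the degrees}

For a dominant rational map $\varphi:X\dashrightarrow Z$ to a projective variety and $F\in\cS$, let $r_\varphi(F)$ be the generic rank of $d\varphi|_F$. When $\varphi$ is the identity, $r_\varphi(F)=\rk F$.

\begin{Prop}\label{prop:lower}
Let $1\leq p<\dim Z$, $\tau\geq0$ and $\eps>0$. There is a movable class $\beta$ on a model of $X$, with push-forward $\alpha$, such that
$$\|d_\beta-d_\alpha+\tau\min(r_\varphi,p)\|_\alpha\leq\eps.$$
\end{Prop}

\begin{proof}
Let $X_1$ be a model on which $\varphi$ is a morphism, $P$ the pull-back of a very ample divisor on $Z$, and $A$ an ample divisor on $X_1$. Put $e=P^{p+1}\cdot A^{n-1-p}>0$. For $m\geq1$, let $W\subset X_1$ be cut out by $p+1$ general sections of $mP$ coming from $Z$. It is smooth of codimension $p+1$, and has no component in the exceptional locus of $X_1\to X$. Let $U$ be a dense open set of tuples of sections with these properties.

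Let $\sigma:Y_W\to X_1$ be the blow-up of $W$, with exceptional divisor $E$, and let $\pi:Y_W\to X$ be the composite. The class $M=mP-E$ is the pull-back of the hyperplane class by a morphism to $\PP^p$. So $M$ is nef and $M^{p+1}=0$, while $\sigma_*M^p=m^pP^p$. The class
$$\gamma=\frac{M^p\cdot A^{n-1-p}}{m^{p+1}e}$$
is therefore movable, and
$$\sigma_*\gamma=\frac{P^p\cdot A^{n-1-p}}{me},\qquad E\cdot\gamma=(mP-M)\cdot\gamma=1.$$
For $m$ large, $\beta_W=\pi^*(\alpha-\tau\pi_*\gamma)+\tau\gamma$ is movable. Its push-forward is $\alpha$, and by Lemma~\ref{lem:dec}
$$d_{\beta_W}(F)=d_\alpha(F)+\tau(R_F-K_F)\cdot\gamma .$$
We have $0\leq R_F\cdot\gamma\leq D_F\cdot\pi_*\gamma$. Also $K_{Y_W/X}=\sigma^*K_{X_1/X}+pE$, where the first summand contains no component of $E$ and has degree $O(1/m)$ on $\gamma$. Let $k_W(F)\in[0,p]$ be the degree on $\gamma$ of the part of $K_F$ supported on $E$. Then
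\begin{equation}\label{eq:W}
\|d_{\beta_W}-d_\alpha+\tau k_W\|_\alpha\leq c\tau/m,
\end{equation}
with $c$ independent of $m$ and $W$.

Call $W$ \emph{good} for $F$ if, at each generic point of $W$, the sheaf $F$ is a subbundle and $F|_W\to N_W$ has rank $\min(r_\varphi(F),p+1)$. The cokernel of $T_{Y_W}\to\sigma^*T_{X_1}$ is the tautological rank $p$ quotient of $\sigma^*N_W$ on $E$. If $W$ is good, the image of $\sigma^*F$ in it has rank $\min(r_\varphi(F),p)$ on each component of $E$. Hence
$$k_W(F)=\min(r_\varphi(F),p).$$
For a fixed $F$, the general $W$ is good. Indeed, the variety of pairs consisting of a point $x\in X_1$ and a tuple of sections vanishing at $x$ is irreducible. The rank condition holds on a dense open subset of it, because at a general $x$ the differentials of such sections fill $\varphi^*\Omega_Z|_x$.

It remains to treat all $F$ at once. Given $b>0$, the sheaves $F\in\cS$ with $w(F)\leq b$ have bounded first Chern class. Grothendieck's lemma \cite[Lemma~1.7.9]{HL} says that torsion free quotients of a fixed sheaf with slope bounded above form a bounded family. So these $F$ are parametrized by a scheme $S$ of finite type, of dimension $q$ say. The pairs which are not good form a constructible subset of $S\times U$ whose fibres over $S$ have dimension less than $\dim U$. Its $(q+1)$-fold fibre product over $S$ has dimension at most
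$$q+(q+1)(\dim U-1)<\dim U^{q+1}.$$
Consequently, for general $W_1,\dots,W_N$ and every $F$ in $S$, at most $q$ of the $W_i$ fail to be good for $F$.

Let $\beta$ be the average of the pull-backs of the $\beta_{W_i}$ to a common model. The average of the $k_{W_i}(F)$ differs from $\min(r_\varphi(F),p)$ by at most $pq/N$ if $w(F)\leq b$, and by at most $p\leq p\,w(F)/b$ otherwise. By \eqref{eq:W}, the norm in the statement is at most $\tau(c/m+pq/N+p/b)$. Choose $m$ and $b$ large, and then $N$ large.
\end{proof}

For a function $d$ on $\cS$ and $F\subsetneq F'$ in $\cS$, put
$$\mu_d(F'/F)=\frac{d(F')-d(F)}{\rk F'-\rk F}.$$

\begin{Cor}\label{cor:crit}
Let $d=d_\alpha-\sum_{j=1}^N\tau_j\min(r_{\varphi_j},p_j)$, with $\varphi_j,p_j,\tau_j$ as in Proposition~\ref{prop:lower}. Let $0=G_0\subsetneq\dots\subsetneq G_h=T_X$ be a chain in $\cS$ such that
\begin{enumerate}
\item the numbers $\nu_i=\mu_d(G_i/G_{i-1})$ are strictly decreasing;
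\item for some $\kappa>0$, one has $\mu_d(G_i/F)\geq\nu_i+\kappa$ whenever $F\in\cS$ and $G_{i-1}\subsetneq F\subsetneq G_i$.
\end{enumerate}
Then there is a polarized lift $(Y,H)$ of $\alpha$ for which the $(G_i)_Y$ form the Harder--Narasimhan filtration of $T_Y$, with stable graded pieces whose slopes are as close to the $\nu_i$ as we wish.
\end{Cor}

\begin{proof}
Apply Proposition~\ref{prop:lower} to each $(\varphi_j,p_j,N\tau_j)$ and average on a common model. By Corollary~\ref{cor:approx}, for every $\eps>0$ there is a polarized lift whose degree function $d'$ satisfies $\|d'-d\|_\alpha\leq\eps$.

The function $d_\alpha$ is bounded above and $d-d_\alpha$ is bounded. So for $\eps\leq1/2$ we have $d'\leq c-w/2$, with $c$ independent of $\eps$. The inequalities $\mu_{d'}(G_i/F)>\mu_{d'}(G_i/G_{i-1})$ therefore hold once $w(F)$ exceeds a fixed bound. On the remaining $F$, and on the $G_i$, the function $d'$ is uniformly close to $d$, so for $\eps$ small the same inequalities follow from (2). Thus the quotients $(G_i)_Y/(G_{i-1})_Y$ are stable, and their slopes decrease by (1).
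\end{proof}

\subsection{The uniruled case}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion follows from Lemma~\ref{lem:mrc} and Corollary~\ref{cor:restr}. Assume that (a) and (b) hold, and let $\varphi:X\dashrightarrow Z$ be the MRCF. Choose $0<\nu<\mu_\alpha^{\min}(G)$ and put $\tau_1=d_\alpha(G)-\nu\rk G>0$. We apply Corollary~\ref{cor:crit} to the chain $0\subsetneq G\subseteq T_X$ and the function
$$d=d_\alpha-\tau_1\min(\rk,1)-\tau_2\min(r_\varphi,1),$$
where $\tau_2$ is large if $\dim Z\geq2$, and the last term is omitted otherwise.

We have $\mu_d(G/0)=\nu$, while for $0\subsetneq F\subsetneq G$
$$\mu_d(G/F)=\mu_\alpha(G/F)\geq\mu^{\min}_\alpha(G)>\nu .$$
This settles the rationally connected case. If $\dim Z=1$, then $T_X/G$ has rank one and $\mu_d(T_X/G)=\mu_\alpha(T_X/G)\leq0<\nu$, so we are done again. If $\dim Z\geq2$, then for $G\subsetneq F\subsetneq T_X$
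$$\mu_d(T_X/F)=\mu_\alpha(T_X/F)\geq\mu_\alpha^{\min}(T_X),$$
whereas $\mu_d(T_X/G)=\mu_\alpha(T_X/G)-\tau_2/\dim Z$. For $\tau_2$ large, this last number is smaller than both $\nu$ and $\mu_\alpha^{\min}(T_X)$.

In every case we obtain the required lift, with $G_Y$ of slope close to $\nu>0$. The assertion on complete intersection curves follows from Mehta--Ramanathan.
\end{proof}

The characterization of rational connectedness stated in the introduction follows, the converse direction being the inclusion $F_s\subset G$ of Lemma~\ref{lem:mrc} on $Y$.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Put $r_i=\rk F_i$. Let $\Pi:[0,n]\to\mathbb R$ be the Harder--Narasimhan polygon, with vertices $(r_i,d_\alpha(F_i))$, so that $d_\alpha(F)\leq\Pi(\rk F)$ for all $F\in\cS$. Let $I\subset\{1,\dots,l-1\}$ index the terms which are \emph{not} chosen. The function
$$\Pi_0(r)=\Pi(r)-\sum_{i\in I}(\mu_i-\mu_{i+1})\min(r,r_i)$$
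is concave and piecewise linear, and its vertices lie exactly over the ranks of the chosen terms. For small $\delta>0$ put
$$\Pi_\delta(r)=\Pi_0(r)-\delta\sum_{p=1}^{n-1}\min(r,p),\qquad d(F)=d_\alpha(F)-(\Pi-\Pi_\delta)(\rk F).$$
Then $d$ has the form required in Corollary~\ref{cor:crit}, with every $\varphi_j$ the identity. Moreover $d(F)\leq\Pi_\delta(\rk F)$, with equality for the chosen terms.

Between two consecutive chosen ranks, $\Pi_\delta$ is convex with a break at each intermediate integer, so at those integers it lies strictly below its chord. This gives condition (2). As $\delta\to0$, the slopes of the chords tend to those of $\Pi_0$, which gives (1). If $I$ is empty, these limits are the $\mu_i$.
\end{proof}

\subsection{Comments}\label{ssec:comments}

The range of classes in Theorem~\ref{th:all} cannot be enlarged, since $\pi_*H^{n-1}$ is always a rational point of $\Namp$. The blow-up in Theorem~\ref{th:main} cannot be omitted, even for surfaces.

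\begin{Ex}
Let $X$ be the Hirzebruch surface with a section $\Sigma$ of self-intersection $-a\leq-2$ and fibre $f$. Up to scale, every polarization is $\Sigma+bf$ with $b>a$. The relative tangent bundle then has degree $2b-a>2$, and its quotient in $T_X$ has degree $2$. So $G=T_X$ is never semistable.
\end{Ex}

In dimension three, even positivity requires a blow-up. The threefold of \cite{SW} is a Kummer cover of exponent three of a toric threefold, branched along four divisors. The toric threefold is birationally fibred over $\PP^1$ in planes, on which these divisors cut lines. So the cover is birationally fibred in cubic surfaces and is rationally connected. Yet its tangent bundle has negative degree for every polarization.

The proof of Theorem~\ref{th:main} allows the slope of $G_Y$ to approach $\mu^{\min}_\alpha(G)$. For rationally connected $X$ this is optimal: Lemma~\ref{lem:dec} gives $c_1(T_Y/F_Y)\leq c_1(T_X/F)$, so $\mu^{\min}_{H^{n-1}}(T_Y)\leq\mu^{\min}_\alpha(T_X)$ for every polarized lift.

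Finally, the complete intersection curves on $Y$ are smooth and avoid the singularities of $G_Y$, but their images, and the curves of Corollary~\ref{cor:restr}, may meet the singularities of a given sheaf on $X$. For this reason that corollary makes no claim about strictly semistable sheaves.

\end{document}
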